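\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cover}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\rr}{\tilde r}
\newcommand{\uu}{\tilde u}
\newcommand{\ee}{\tilde\eta}
\newcommand{\tth}{\tilde\theta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Perpetually bouncing universes]{Unbounded topological entropy and the fractal set of perpetually bouncing universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed Friedmann universe filled with a massive scalar field can bounce instead of collapsing. In 1984 Page conjectured that uncountably many aperiodic solutions bounce for ever, and that they form a set of positive Hausdorff dimension. We prove both statements. Every bi-infinite sequence of sufficiently large integers occurs as the sequence of numbers of zeros of the field in successive cycles. The return map has infinite topological entropy, and the perpetually bouncing solutions have dimension at least one in the two-dimensional space of solutions. The symbolic dynamics exists for every even single-well potential $U$ with a nondegenerate zero minimum and $\limsup U'/(2U)<1$ at infinity. The constant $1$ is sharp. The proofs use covering relations and need no computer.
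\end{abstract}

\maketitle

\section{Introduction.}

The singularity theorem of Hawking and Penrose \cite{HP} assumes the strong energy condition, which a scalar field with a potential can violate. The simplest model in which this matters is the closed Friedmann universe, with metric $-dt^2+a(t)^2g_{S^3}$, containing a homogeneous field $\phi(t)$. With $H=\dot a/a$, the field equations are
\begin{equation}\label{eq:friedmann}
\ddot\phi+3H\dot\phi+\tfrac12U'(\phi)=0,\qquad H^2+\frac1{a^{2}}=\dot\phi^2+U(\phi),\qquad \frac{\ddot a}{a}=U(\phi)-2\dot\phi^2 .
\end{equation}
The physical field is $\Phi=\sqrt6M_P\phi$ and the physical potential is $V=3M_P^2U$, where $M_P$ is the reduced Planck mass. For a free massive field a rescaling gives $U=\phi^2$, and no parameter is left.

It has been known since the 1970s that a contracting solution may bounce \cite{PF,St}. Hawking \cite{Ha} gave a shooting argument for a countable family of periodic solutions. Page \cite{Pa} then argued heuristically that there are also uncountably many aperiodic solutions which bounce for ever, and conjectured that they form a fractal set of positive Hausdorff dimension. This picture is supported by the numerical studies of Cornish and Shellard \cite{CS} and of Kamenshchik, Khalatnikov, Savchenko and Toporensky \cite{KKST}, who coded orbits by bounces and zeros of the field. Toporensky \cite{To} observed that steep potentials suppress the chaos. The rigorous results known to us concern flat universes \cite{Re,AHU} or the absence of meromorphic first integrals \cite{MPSS}, and they do not produce perpetually bouncing solutions. We know of no proof of either of Page's two statements.

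Our aim is to prove them. We will show that the number of oscillations of the field can be prescribed independently in every cycle, provided it is large. The size of the universe in a cycle is comparable to this number. On cycles of size at most $A$, the entropy of the return map is at least $\log A-O(1)$. We will also bound the dimension from below by one, and find the steepness of the potential at which the mechanism stops working. Page also expected the set to be totally disconnected and of measure zero. We do not address these two properties.

The method comes from the work of Wilczak, Serrano and Barrio \cite{WSB} on the R\"ossler system. They cut a Poincar\'e map into the branches of a one-dimensional model and read off covering relations \cite{Z,ZG} from the images of the edges of each branch. As a parameter grows, branches are added and the bound on the entropy grows. In our problem the size of the universe plays the role of that parameter, and two monotone quantities replace the validated numerics. Since our map is only partially defined, we use covering relations in the form of stretching along paths, due to Kennedy and Yorke \cite{KY} and to Papini and Zanolin \cite{PZ}. The resulting shift on infinitely many symbols resembles the one in the Sitnikov problem \cite{Mo}.

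Section~\ref{sec:toy} describes a one-dimensional model. In Section~\ref{sec:study} we study \eqref{eq:friedmann} at large field and at small energy density. Section~\ref{sec:main} states the results, Theorems~\ref{thm:symbolic}--\ref{thm:steep}, and Section~\ref{sec:proofs} contains their proofs.

\section{Toy model -- a continued fraction map}\label{sec:toy}

This section only illustrates the geometry and is not used in the proofs. Define $f:[1,\infty)\to[1,\infty)$ by
$$
f(s)=\frac1{n+1-s}\qquad\text{for } s\in[n,n+1),\quad n=1,2,\dots
$$
On each branch the left edge goes to $1$ and the right edge goes to infinity. Hence every branch covers every other one. Orbits that stay below $N+1$ realise the full shift on $N$ symbols, whose entropy is $\log N$.

The slope is $f'=f^2$. Orbits with symbols in $\{N,\dots,2N\}$ therefore choose among about $N$ branches, with slopes of order $N^2$. They form a set whose dimension tends to $1/2$, as in Good's theorem on continued fractions with large digits \cite{Go}. An invertible version of the map gets a contribution of $1/2$ from the future and another from the past.

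In the Friedmann system, $s$ corresponds to the maximal size of the universe in one cycle. When $s$ increases by an amount of order one, the field makes one more half-oscillation before the universe becomes small again. Each half-oscillation creates a window of solutions that bounce. Across this window, the size of the next cycle runs from a bounded value to infinity.

\section{Qualitative study of the Friedmann system.}\label{sec:study}

Throughout the paper $U$ is even and of class $C^\infty$, with
$$
U(0)=0,\qquad U''(0)=2,\qquad U'(x)>0\ \text{ for }x>0 .
$$
Any positive value of $U''(0)$ can be brought to $2$ by rescaling $t$ and $a$. The \emph{steepness} of the potential is $\ell(x)=U'(x)/(2U(x))$, $x>0$. For the massive field $\ell(x)=1/x$.

In the variables $(x,y,z)=(\phi,\dot\phi,H)$ the equations become
\begin{equation}\label{eq:system}
\dot x=y,\qquad \dot y=-3yz-\tfrac12U'(x),\qquad \dot z=U(x)-2y^2-z^2 .
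\end{equation}
Put $\rho=y^2+U(x)$ and $K=\rho-z^2$. Then
$$
\dot\rho=-6y^2z,\qquad \dot K=-2zK .
$$
Solutions of \eqref{eq:friedmann} are the solutions of \eqref{eq:system} with $K>0$, and $a=K^{-1/2}$. Solutions with $K=0$ are called \emph{flat}. Unless we say otherwise, $K>0$. The system has a symmetry $S$ and a time-reversing symmetry $R$:
$$
S(x,y,z)=(-x,-y,z),\qquad R(x,y,z)=(x,-y,-z).
$$
We write $A\asymp B$ when $A/B$ lies between two positive constants.

\subsection{Large values of the field.}
If $x>0$ and $y=0$, then $\dot y<0$. So while $x>0$ the field turns at most once, from increasing to decreasing.

\begin{lemma}\label{lem:monotone}
Along a solution with $K\ge0$, the function $x$ cannot stay monotone and in a compact subset of $(0,\infty)$ up to an end of the maximal interval of existence.
\end{lemma}

\begin{proof}
Suppose that it does. By $R$ we may consider the forward end. Since $z^2\le y^2+U$, we have $|\dot y|\le Cy^2=C|y||\dot x|$ whenever $|y|\ge1$. The variation of $x$ is finite, so $y$ is bounded. Hence $z$ and $\dot y$ are bounded, and the solution exists for all later times. From $\int|y|\,dt<\infty$ we get $y\to0$. Then $\dot y\to-\frac12U'(\lim x)\ne0$, a contradiction.
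\end{proof}

The main tools are the quantities
$$
p=ae^{2x}(z+y),\qquad q=ae^{-2x}(z-y).
$$
They are the velocities in the null coordinates $a^2e^{\pm2\phi}$, up to a common factor. Null coordinates and the curve $a^2U=1$ are standard in quantum cosmology \cite{Ha,Pa}. For $x>0$, direct differentiation gives
\begin{equation}\label{eq:pq}
\dot p=ae^{2x}U(1-\ell),\qquad \dot q=ae^{-2x}U(1+\ell),\qquad pq=a^2U-1,
\end{equation}
and
\begin{equation}\label{eq:a2U}
\frac{d}{dt}\log(a^2U)=2(z+\ell y).
\end{equation}
Thus $p$ and $q$ both increase where $\ell<1$. Moreover, $|z|\ge|y|$ if and only if $a^2U\ge1$.

We will also use $w=y/\sqrt U$, $h=z/\sqrt U$ and the time $d\tau=\sqrt U\,dt$. In these variables
\begin{equation}\label{eq:scaled}
x_\tau=w,\qquad w_\tau=-3hw-\ell(1+w^2),\qquad h_\tau=1-2w^2-h^2-\ell hw,
\end{equation}
with $h^2=1+w^2-1/(a^2U)$ and $(\log a)_\tau=h$.

\subsection{Small energy density.}
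The function $X(x)=\operatorname{sgn}(x)\sqrt{U(x)}$ is smooth, odd and increasing, and $X'(0)=1$. Put
$$
X=r\cos\theta,\qquad y=-r\sin\theta,\qquad z=r\tanh\eta,\qquad u=\log r .
$$
Then $r^2=\rho$, $ar=\cosh\eta$ and $e^\eta=a(r+z)$. The system becomes
\begin{equation}\label{eq:polar}
\begin{gathered}
\dot u=-3r\tanh\eta\,\sin^2\theta,\qquad \dot\eta=r(1-3\sin^2\theta),\\
\dot\theta=X'(x)-\tfrac32r\tanh\eta\,\sin2\theta .
\end{gathered}
\end{equation}
In particular $\dot\theta=1$ at every zero of $x$.

For small $r$ we have $X'(x)=1+O(r^2)$. We remove the oscillating terms by one step of averaging, as is done for flat solutions in \cite{AHU}. Let
$$
\uu=u-\tfrac34z\sin2\theta,\qquad \ee=\eta-\tfrac34r\sin2\theta,\qquad \tth=\theta-\tfrac34z\cos2\theta,\qquad \rr=e^{\uu}.
$$
This change of the variables $(u,\eta,\theta)$ is $O(r)$-close to the identity in $C^1$, and we use it only for small $r$. It gives
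\begin{equation}\label{eq:averaged}
\frac{d\uu}{dt}=-\tfrac32\rr\tanh\ee+O(\rr^2),\qquad \frac{d\ee}{dt}=-\tfrac12\rr+O(\rr^2),\qquad \frac{d\tth}{dt}=1+O(\rr^2).
\end{equation}
Each remainder is $r^2$ times a smooth function of $(r,\tanh\eta,\theta)$, periodic in $\theta$. So its first derivatives with respect to $(\uu,\ee,\tth)$ are also $O(\rr^2)$, uniformly in $\ee$. The function $\rr$ is invariant under $R$ and $S$, and away from the origin it is smooth up to $K=0$.

For a small $r_0>0$ put
$$
\Sigma=\{\rr=r_0\},\qquad \mathcal D=\{K>0,\ \rr\le r_0\},\qquad J=\frac{\cosh^3\ee}{\rr}.
$$

\begin{lemma}\label{lem:dust}
If $r_0$ is small enough, then $|x|<1$ in $\mathcal D$ and the following hold.
\begin{enumerate}
\item[(a)] Along any orbit segment in $\mathcal D$, the function $\ee$ decreases, $\int\rr\,|d\ee|\le3r_0$, and $J$ changes by a factor of at most $2$. Every solution leaves $\mathcal D$ in finite time.
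\item[(b)] A solution starting on $\Sigma$ with $z>0$ and small $K$ enters $\mathcal D$, and leaves it transversally through $\Sigma$ with $z<0$. The duration of this passage, the increment of $\theta$ and the maximum of $a$ are all $\asymp J$. The minimum of $a$ and its values at both ends are $\asymp J^{1/3}$. At both ends $|\ee|=\frac13\log J+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:averaged}, $\ee$ decreases and $d\uu/d\ee=3\tanh\ee+O(\rr)$. For $|\ee|\ge1$ this derivative has the sign of $\ee$ and modulus at least $2$. So each of the ranges $\ee\ge1$ and $\ee\le-1$ contributes at most $r_0/2$ to $\int\rr\,|d\ee|$, and the range $|\ee|\le1$ contributes at most $2r_0$. Since $d\log J/d\ee=O(\rr)$, the bound on $J$ follows. It bounds $\rr=\cosh^3\ee/J$ from below, so $\ee$ decreases at a definite rate. As $\cosh^3\ee\le r_0J$ in $\mathcal D$, the solution must leave.

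In case (b), $J$ is large and $\cosh^3\ee=r_0J$ at both ends. So $\ee$ is large and positive at the entrance, and large and negative at the exit. Transversality follows from \eqref{eq:averaged}. The remaining claims follow from
$$
dt\asymp \frac{J\,|d\ee|}{\cosh^3\ee},\qquad \dot\theta\asymp1,\qquad a=\frac{\cosh\eta}{r}\asymp\frac{J}{\cosh^2\ee}.\qquad\qedhere
$$
\end{proof}

We fix such an $r_0$, and denote by $D$ the smooth map given by the passage in (b).

\section{The main results.}\label{sec:main}

A solution is \emph{perpetually bouncing} if it is defined for all $t\in\mathbb R$ and $a$ has local minima at arbitrarily large positive and negative times.

\subsection{Symbolic dynamics and topological entropy.}

\begin{definition}
Let $L>0$. A solution has the \emph{$L$-itinerary} $(n_j)_{j\in\mathbb Z}$ if there are times $s_j<t_j<s_{j+1}$, tending to $\pm\infty$ as $j\to\pm\infty$, such that
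\begin{itemize}
\item on $(s_j,t_j)$ we have $|\phi|<L$, and $\phi$ has exactly $n_j$ zeros there;
\item on $(t_j,s_{j+1})$ we have $|\phi|>L$, and $H(t_j)<0<H(s_{j+1})$.
\end{itemize}
We call $[s_j,t_j]$ the $j$-th \emph{cycle}.
\end{definition}

Such a solution is perpetually bouncing. Indeed, $a$ has a minimum in every interval $(t_j,s_{j+1})$, and $a<U(L)^{-1/2}$ at this minimum.

\begin{theorem}\label{thm:symbolic}
Assume that
\begin{equation}\label{eq:gentle}
\limsup_{x\to\infty}\ell(x)<1 .
\end{equation}
For every sufficiently large $L$ there are $N_0$ and $C$ with the following property. Every sequence of integers $n_j\ge N_0$, $j\in\mathbb Z$, is the $L$-itinerary of a solution of \eqref{eq:friedmann} satisfying
$$
C^{-1}n_j\le\max_{[s_j,t_j]}a\le Cn_j,\qquad C^{-1}n_j\le t_j-s_j\le Cn_j .
$$
The corresponding spacetime is timelike and null geodesically complete. If the sequence is periodic, the solution can be chosen periodic.
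\end{theorem}

A solution determines its itinerary up to a shift, and periodic solutions have periodic itineraries. Hence there are uncountably many aperiodic perpetually bouncing solutions. For $U=\phi^2$ this is the first of Page's statements. There are also solutions whose successive cycles grow as fast as we wish.

From now on we identify points related by $S$, and consider the Poincar\'e section
$$
\Pi=\{x=L,\ y<0,\ z>0\}.
$$
Let $P$ be the first return map to $\Pi$. It is defined on a part of $\Pi$ only.

\begin{theorem}\label{thm:entropy}
In the setting of Theorem~\ref{thm:symbolic}, let $\mathcal A$ be a nonempty finite set of integers not smaller than $N_0$. There is a compact set $\Lambda_{\mathcal A}\subset\Pi$ on which $P$ is a homeomorphism semiconjugate to the full shift on $\mathcal A^{\mathbb Z}$. In particular
$$
h_{top}\big(P|_{\Lambda_{\{N_0,\dots,N\}}}\big)\ge\log(N-N_0+1),
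$$
and the supremum of the entropy of $P$ over compact invariant sets is infinite.
\end{theorem}

\subsection{Hausdorff dimension.}
Let $\mathcal B\subset\mathbb R^3$ be the union of the orbits of all perpetually bouncing solutions. One dimension is accounted for by the flow, so the dimension of this set in the space of solutions is
$$
d=\dim_H\mathcal B-1\le2 .
$$
The second of Page's statements is that $d>0$ for the massive field.

\begin{theorem}\label{thm:dimension}
If \eqref{eq:gentle} holds, then $d>0$. If $\ell(x)\to0$ and $\ell'(x)\to0$ as $x\to\infty$, then $d\ge1$.
\end{theorem}

The second case includes $U=\phi^2$, $U=\phi^2+\lambda\phi^4$ with $\lambda>0$, and $U=\tanh^2\phi$.

\subsection{Steep potentials.}

\begin{theorem}\label{thm:steep}
Assume that $\liminf_{x\to\infty}\ell(x)>1$. Then all solutions that are defined on $\mathbb R$ and have bounded $\phi$ lie in one compact subset of $\{K>0\}$. In particular $a$ is uniformly bounded over all periodic solutions, and the conclusion of Theorem~\ref{thm:symbolic} fails.
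\end{theorem}

For example, $U=\lambda^{-2}\sinh^2(\lambda\phi)$ admits periodic universes of arbitrarily large size when $0<\lambda<1$, and does not when $\lambda>1$. In physical units the threshold is $M_PV'/V=\sqrt{2/3}$.

\section{Proofs of main results.}\label{sec:proofs}

We first fix the notion of covering. A path \emph{crosses} a rectangle $[v_1,v_2]\times[a_0,A]$, with coordinates $(v,a)$, if it lies in the rectangle and joins the edges $a=a_0$ and $a=A$.

\begin{definition}[see \cite{KY,PZ}]
Let $Q',Q''$ be rectangles, let $C'\subset Q'$ be compact and let $f:C'\to Q''$ be continuous. We write $Q'\cover{f}Q''$ \emph{along $C'$} if every path crossing $Q'$ has a subpath which lies in $C'$ and whose image crosses $Q''$.
\end{definition}

The next lemma is standard \cite{PZ}. We recall the short proof.

\begin{lemma}\label{lem:chain}
Suppose that $Q^j\cover{f}Q^{j+1}$ along $C^j$ for all $j\in\mathbb Z$. Then there are points $\xi_j\in C^j$ with $f(\xi_j)=\xi_{j+1}$. If the sequence $(Q^j,C^j)$ is periodic, then $(\xi_j)$ can be chosen periodic.
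\end{lemma}

\begin{proof}
Passing to subpaths shows that covering relations can be composed. So every finite part of the chain is followed by an orbit. The first claim follows from the compactness of $\prod_jC^j$.

If the period is $m$, then $g=f^m$ satisfies $Q^0\cover{g}Q^0$ along the compact set $C'$ of points that follow one period. By the intermediate value theorem, the compact set $\{\xi\in C':a(g(\xi))=a(\xi)\}$ meets every crossing path. A compact subset of a rectangle that meets all paths joining two opposite edges contains a connected set joining the other two edges (see \cite{PZ}). On this connected set, $v(g(\xi))-v(\xi)$ is nonnegative where $v=v_1$ and nonpositive where $v=v_2$. A zero of this function is a fixed point of $g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:symbolic}.}
We write $P=F\circ E$. The map $E$ describes one cycle and goes from $\Pi$ to $R\Pi=\{x=L,\ y>0,\ z<0\}$. The map $F$ describes the passage through $x>L$. On both $\Pi$ and $R\Pi$ we use the coordinates $(v,a)$, where $v=|w|$. We use $(v,K)$ when flat solutions are included. The map $R$ preserves these coordinates.

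\textbf{Step 1:} Choice of a strip.

Fix $k\in(0,1)$ such that $\ell<k$ for large $x$. Put $W=(1-k^2)^{-1/2}$ and $v_2=W+1$. Let $L\ge v_2+1$ be so large that $\ell<k$ on $[L,\infty)$.

We say that $\xi\in R\Pi$ \emph{returns} if its solution reaches $x=L$ again, and we denote the first such point by $F(\xi)$. At this point $y<0$. Hence the returning points form an open set, on which $F$ is smooth. By Lemma~\ref{lem:monotone}, a solution that does not return has $y>0$ throughout and $x\to\infty$.

The region $\{x\ge L,\ w>W,\ h<-kw\}$ is forward invariant. Indeed, by \eqref{eq:scaled},
\begin{align*}
w_\tau&>k(2w^2-1)>0&&\text{if } w=W,\ h\le-kw,\\
(h+kw)_\tau&=1-k\ell-2(1-k^2)w^2<0&&\text{if } w\ge W,\ h=-kw .
\end{align*}
On $R\Pi$ we have $h<-w$ whenever $a^2U(L)>1$. Next, at the flat point $(L,0,-\sqrt{U(L)})$ we have $\dot x=0$ and $\ddot x<0$, so nearby points of $R\Pi$ return after a short time. Therefore there are $v_1\in(0,1)$ and $a_0>U(L)^{-1/2}$ such that, for points of $R\Pi$ with $a\ge a_0$:
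\begin{enumerate}
\item[(E1)] if $v\le v_1$, the point returns, and $z<0$ at the return;
\item[(E2)] if $v>W$, the point does not return.
\end{enumerate}
The number $a_0$ will be enlarged once more in Step 4. Put
$$
Q=\{v_1\le v\le v_2,\ a\ge a_0\}\subset\Pi,\qquad Q_A=Q\cap\{a\le A\}.
$$

\textbf{Step 2:} \emph{Let $\xi\in R\Pi$ have $K>0$ and not return, and let $\xi_i\to\xi$ be returning points. Then $F(\xi_i)\in\Pi$ for large $i$, and $a(F(\xi_i))\to\infty$.}

Along the solution of $\xi$ we have $y>0$ and $x\to\infty$. Suppose that $p\le0$ throughout, that is, $z\le-y$. Then $a^2U\ge1$. On the other hand \eqref{eq:a2U} gives $d\log(a^2U)/dx\le-2(1-k)$, which is impossible as $x\to\infty$. So $p>0$ at some time.

By continuous dependence, for large $i$ the solution of $\xi_i$ reaches $p>0$ before the field turns, and it turns at a value $x_i\to\infty$. Since $p$ increases, at the turning point $z>0$ and hence $q>0$. By \eqref{eq:pq}, both $p$ and $q$ stay positive until the return, which means that $z>|y|$. At the turning point $a^2U\ge1$, so \eqref{eq:a2U} yields
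$$
a(F(\xi_i))^2\,U(L)\ge e^{2(1-k)(x_i-L)}\longrightarrow\infty .
$$

\textbf{Step 3:} \emph{Let $\gamma:[0,1]\to RQ$ be a path from $v=v_1$ to $v=v_2$. There is an interval $[\sigma',\sigma^*)$ on which $F\circ\gamma$ is defined and lies in $Q$, with $a=a_0$ at $\sigma'$ and $a\to\infty$ at $\sigma^*$.}

By (E1) and (E2) there is a first parameter $\sigma^*>0$ for which $\gamma(\sigma^*)$ does not return. By Step 2, $F(\gamma(\sigma))$ lies in $\{z>0,\ a>a_0\}$ for $\sigma$ just below $\sigma^*$, and $a\to\infty$ there. By (E1), $F(\gamma(0))$ is not in this set. Let $\sigma'<\sigma^*$ be the last parameter for which $F(\gamma(\sigma))$ is not in it. The inequality $a\ge a_0$ excludes $z=0$. Hence $z>0$ and $a\ge a_0$ on $[\sigma',\sigma^*)$, with $a=a_0$ at $\sigma'$.

For $\sigma$ in this interval, the point $RF(\gamma(\sigma))\in R\Pi$ returns to $R\gamma(\sigma)$, where $z>0$. By (E1) and (E2) its coordinate $v$ lies in $(v_1,W]$. Thus $F(\gamma(\sigma))\in Q$.

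\textbf{Step 4:} Passage from $\Pi$ to $\Sigma$.

Consider the flat solution starting on $\Pi$ with $0<v<\sinh3L$. It has $z=\sqrt\rho$, so $\rho$ is nonincreasing. By Lemma~\ref{lem:monotone}, $x$ decreases through the whole interval $(0,L)$, and there $d\sqrt\rho/dx=3|y|$. While $\rho>U(L)$, write $\rho=U(L)\cosh^2\beta$ with $\beta>0$. Then $|y|\ge\sqrt{U(L)}\sinh\beta$, so $d\beta/dx\ge3$. Initially $\sinh\beta=v$, that is, $\beta<3L$. Hence $\rho$ drops below $U(L)$ while $x$ is still positive, and $|x|<L$ for all $t>0$. By LaSalle's invariance principle the solution tends to the origin. By \eqref{eq:averaged} it crosses $\Sigma$ transversally.

Consequently the first hitting map $G$ from $\Pi$ to $\Sigma$ is a local diffeomorphism near the segment $\{v_1/2\le v\le v_2+1,\ K=0\}$. The hitting time is bounded, and $|x|<L$ on the way. On the part of $\Sigma$ where $z>0$ and $K$ is small we use the coordinates $(\theta,K)$. Here $\theta\in\mathbb R$ is continued along the solution from its initial value in $(0,\pi/2)$.

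The map $G$ sends the segment monotonically onto $I\times\{0\}$, where $I$ is a compact interval. It is therefore injective near the segment, and $K(G(\xi))\asymp K(\xi)$. For small $K_1>0$ the inverse $G^{-1}$ is defined on $I\times[0,K_1]$. It maps one component of $\partial I\times[0,K_1]$ into $\{v<v_1\}$ and the other into $\{v>v_2\}$. We enlarge $a_0$ so that $G(Q)\subset I\times(0,K_1]$ and Lemma~\ref{lem:dust}(b) applies on $G(Q)$. Note that $G(Q)$ is closed in $I\times(0,K_1]$.

\textbf{Step 5:} Branches of the map $E$.

For $\xi\in Q$ let $\Theta(\xi)$ be the value of the continued angle $\theta$ at the exit point $D(G(\xi))$. It is continuous, and by Lemma~\ref{lem:dust}
\begin{equation}\label{eq:winding}
\Theta(\xi)-\theta(G(\xi))\asymp J\asymp a(\xi)^3 .
\end{equation}
Let $R_n$ be the symmetry $RS^n$, lifted so that it acts on the angle by $\theta\mapsto n\pi-\theta$. Define
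$$
M_n=\{\xi\in Q:\ (R_n\circ D\circ G)(\xi)\in G(Q)\},
$$
and on $M_n$ put
\begin{equation}\label{eq:E}
E=R\circ G^{-1}\circ R_n\circ D\circ G .
\end{equation}

After leaving $\mathcal D$, the solution of $\xi\in M_n$ follows the reversed image of a passage from Step 4. So it first comes back to $|x|=L$ at the point $E(\xi)\in RQ$, with angle in $(n\pi-\pi/2,n\pi)$. Since $\dot\theta>0$ at zeros of $x$, the field has exactly $n$ zeros on the way. In particular the sets $M_n$ are pairwise disjoint.

Suppose that $n$ is large and $n\pi-\Theta(\xi)\in I$, as is the case on $M_n$. Then \eqref{eq:winding} gives $J\asymp n$. Thus on $M_n$
\begin{equation}\label{eq:sizes}
a(\xi)\asymp a(E(\xi))\asymp n^{1/3},
\end{equation}
and both the duration of the cycle and the maximum of $a$ on it are $\asymp n$. By \eqref{eq:winding} we can choose $A_n$ so that $n\pi-\Theta<\min I$ whenever $a\ge A_n$. Then $M_n$ is a closed subset of $Q_{A_n}$, hence compact.

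On the edge $a=a_0$ the function $\Theta$ is bounded, so $n\pi-\Theta>\max I$ there for large $n$. Hence every path crossing $Q_{A_n}$ has a subpath on which $n\pi-\Theta$ runs through $I$ from one end to the other. At the corresponding exit points $K\asymp n^{-2/3}$. For large $n$, the map $G^{-1}\circ R_n\circ D\circ G$ therefore takes this subpath to a path in $\{a\ge a_0\}$ that joins $\{v<v_1\}$ to $\{v>v_2\}$. Shortening it once more, we obtain $N_0$ with the following property.

\emph{For $n\ge N_0$, every path crossing $Q_{A_n}$ has a subpath in $M_n$ whose image under $E$ joins the edges $v=v_1$ and $v=v_2$ of $RQ$.}

\textbf{Step 6:} Covering relations.

For $n,m\ge N_0$ let
$$
M_{nm}=\{\xi\in M_n:\ E(\xi)\text{ returns and }F(E(\xi))\in Q_{A_m}\}.
$$
On this set $P=F\circ E$. The set is compact. Indeed, if $\xi_i\in M_{nm}$ and $\xi_i\to\xi$, then $a(F(E(\xi_i)))$ is bounded. By Step 2 the point $E(\xi)$ returns, and so $\xi\in M_{nm}$ by continuity. Steps 5 and 3 now give
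\begin{equation}\label{eq:covering}
Q_{A_n}\cover{P}Q_{A_m}\quad\text{along } M_{nm},\qquad\text{for all }n,m\ge N_0 .
\end{equation}

Given a sequence $(n_j)$, Lemma~\ref{lem:chain} provides an orbit of $P$ with $\xi_j\in M_{n_j}$, which is periodic if the sequence is. The estimates in the theorem were obtained in Step 5. They show that the solution exists for all $t$ and has the required itinerary. Undoing the identification by $S$ at most doubles a period.

Finally, along a causal geodesic the affine parameter is $\int(c_1+c_2a^{-2})^{-1/2}dt$, where the constants $c_1,c_2\ge0$ are not both zero. On the cycles $a$ is bounded from below, by Lemma~\ref{lem:dust}(b) and Step 4. Their total duration is infinite in both directions of time, so the integral diverges at both ends.\qed

\begin{remark}
Suppose that $U$ is not even, that $xU'(x)>0$ for $x\neq0$, and that the other assumptions hold, with \eqref{eq:gentle} required only as $x\to+\infty$. The same proof then realises all sequences of large \emph{even} integers, with $\phi$ in place of $|\phi|$ in the definition of an itinerary. The symmetry $S$ is not needed for even $n$, and Lemma~\ref{lem:dust} uses only $\dot\theta=1+O(r)$. In Step 4 the flat solution is still bounded. Indeed, either $\rho\to0$, or $z\ge c>0$ and then $d|y|/d|x|\le-3c$ whenever $x$ and $y$ are negative. This covers Starobinsky's potential $U=\frac14(1-e^{-2\phi})^2$.
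\end{remark}

\subsection{Proof of Theorem~\ref{thm:entropy}.}
Let $\Lambda_{\mathcal A}$ consist of the points that have a bi-infinite $P$-orbit in the compact set $\bigcup_{n,m\in\mathcal A}M_{nm}$. On this union $P$ is continuous and injective. So $\Lambda_{\mathcal A}$ is compact and $P$ is a homeomorphism of it. The sets $M_n$ are compact and disjoint, so the itinerary is a continuous map $\Lambda_{\mathcal A}\to\mathcal A^{\mathbb Z}$. It intertwines $P$ with the shift, and it is onto by \eqref{eq:covering} and Lemma~\ref{lem:chain}. The entropy of the full shift is $\log\#\mathcal A$, and entropy does not increase under a factor map.\qed

\subsection{Proof of Theorem~\ref{thm:dimension}.}
On $Q$ and $RQ$ we use the Euclidean metric in the coordinates $(v,\log a)$. We write $df$ for the derivative of a map $f$.

\textbf{Step 1:} \emph{If $\mu\ge1$ and $\|dP^{\pm1}\|\le\mu$ on $\Lambda_{\mathcal A}$, then}
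\begin{equation}\label{eq:dim}
d\ge\dim_H\Lambda_{\mathcal A}\ge s:=\frac{2\log\#\mathcal A}{\log2\mu}.
\end{equation}

By compactness there is $\delta>0$ with the following property. Two points of $\Lambda_{\mathcal A}$ at distance less than $\delta$ lie in the same set $M_n$, and $P^{\pm1}$ multiplies their distance by at most $2\mu$. Thus points at distance less than $\delta(2\mu)^{-i}$ have the same symbols for $|j|\le i$.

It follows that the itineraries of a subset of small diameter $\Delta$ lie in a cylinder of uniform Bernoulli measure at most $C\Delta^s$. The itinerary map is onto, so every fine cover of $\Lambda_{\mathcal A}$ satisfies $\sum\Delta^s\ge1/C$. This proves the second inequality. The first holds because $\mathcal B$ contains a diffeomorphic image of $\Lambda_{\mathcal A}\times[0,1]$.

Taking two symbols gives $d>0$. From now on assume that $\ell\to0$ and $\ell'\to0$. Fix $\eps\in(0,\frac1{10})$. We apply the construction with $k=\eps^2$, and with $L$ so large that also $|\ell'|<\eps^2$ on $[L,\infty)$. Then $v_2<3$. Let $\mathcal A=\{N,\dots,2N\}$, where $N$ is large depending on $\eps$ and $L$. Below, $C$ denotes absolute constants.

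\textbf{Step 2:} \emph{$\|dE^{\pm1}\|\le N^{1+\eps}$ along orbits in $\Lambda_{\mathcal A}$.}

We linearise \eqref{eq:averaged} and use the norm $\nu=|\delta\uu|+\eps|\delta\ee|+|\delta\tth|$. This gives
$$
\dot\nu\le\rr\Big(\tfrac32\mathbf 1_{\{\ee<0\}}+\tfrac\eps2+O_\eps\big(\cosh^{-2}\ee+\rr\big)\Big)\nu .
$$
We have $\rr\,dt=(2+O(\rr))|d\ee|$. By Lemma~\ref{lem:dust}, $\int\rr\,|d\ee|$ is bounded and $|\ee|\le\frac13\log N+O(1)$. Hence $\nu$ grows by a factor $O(N^{1+2\eps/3})$. Projection onto $\Sigma$ along the vector field costs a bounded factor. This bounds $dD$ in the coordinates $(\tth,\ee)$, in which $R_n$ is an isometry.

Now consider $G$. We have $\eta=\log a+\log(r+z)$, and the increment of $\log a$ is $\int z\,dt$. So $\tth(G(\xi))$ and $\ee(G(\xi))-\log a(\xi)$ are smooth functions of $(v,K)$ up to $K=0$. Also $\partial/\partial\log a=-2K\,\partial/\partial K$. Thus, as $a\to\infty$, the matrix $dG$ converges uniformly to a triangular matrix with diagonal entries $\partial\tth/\partial v\ne0$ and $1$. Hence $dG^{\pm1}$ are bounded for large $a$. The claim for $E$ follows from \eqref{eq:E}. It follows for $E^{-1}$ because $E^{-1}=R\circ E\circ R$.

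\textbf{Step 3:} Bounds along a bounce.

Consider a passage through $x>L$ from $RQ$ to $Q$, with $a\asymp N^{1/3}$ at both ends. By \eqref{eq:sizes}, all passages of orbits in $\Lambda_{\mathcal A}$ are of this kind. We claim that $|w|\le3$ and $|h|\le4$ along it, and that
\begin{equation}\label{eq:integrals}
\begin{gathered}
\int d\tau\le C\log N,\qquad \int|w|\,d\tau\le C\eps\log N,\\
\int\max(-h,0)\,d\tau\le\big(\tfrac13+C\eps\big)\log N .
\end{gathered}
\end{equation}

At both ends $|w|<3$. At an interior maximum of $|w|$ larger than $3$ we would have $w_\tau=0$, that is, $3hw=-\ell(1+w^2)$. Then $h_\tau\le-w^2$, and
$$
w_{\tau\tau}/w=-3h_\tau-\ell'(1+w^2)>0,
$$
which is impossible at a maximum. So $|w|\le3$, and $h^2\le1+w^2$ gives $|h|\le4$.

Since $p$ and $q$ increase, the inequality $h<-|w|$ holds on an initial interval and $h>|w|$ holds on a final interval. In between, $|h|\le|w|$. On each of the two outer intervals $\log(a^2U)$ is nonnegative and monotone, and by \eqref{eq:a2U} its $\tau$-derivative has modulus at least $2(1-\eps^2)|h|$. At the ends of the passage it equals $\frac23\log N+O(1)$. Hence, on each of the outer intervals,
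\begin{equation}\label{eq:efolds}
\int|h|\,d\tau\le\big(\tfrac13+\eps\big)\log N .
\end{equation}
Moreover, \eqref{eq:scaled} gives
$$
(h+w)_\tau=1-\ell-(h+w)\big(h+(2+\ell)w\big).
$$
So the $\tau$-length of any part of the passage is at most $C\big(1+\int(|h|+|w|)\,d\tau\big)$, with the integral taken over that part.

Suppose that $h\ge0$ at the turning point. Then $h>|w|$ on the whole descending part, whose length $\tau_+$ is therefore at most $C\log N$. On this part $w_\tau=3h|w|-\ell(1+w^2)$, and $w$ goes from $0$ to a negative value. Thus
$$
3\int w^2\,d\tau\le3\int h|w|\,d\tau\le10\eps^2\tau_+ .
$$
By the Cauchy--Schwarz inequality, $\max x-L\le2\eps\tau_+\le C\eps\log N$. If $h<0$ at the turning point, we obtain the same bound by applying $R$. Over the whole passage $\int|w|\,d\tau=2(\max x-L)$. Together with \eqref{eq:efolds} and the bound on lengths, this proves \eqref{eq:integrals}.

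\textbf{Step 4:} \emph{$\|dF^{\pm1}\|\le N^{1+C\eps}$ along orbits in $\Lambda_{\mathcal A}$.}

The linearisation of \eqref{eq:scaled} is
\begin{align*}
\delta x_\tau&=\delta w,\\
\delta w_\tau&=-\ell'(1+w^2)\,\delta x-(3h+2\ell w)\,\delta w-3w\,\delta h,\\
\delta h_\tau&=-\ell'hw\,\delta x-(4w+\ell h)\,\delta w-(2h+\ell w)\,\delta h .
\end{align*}
For the norm $\nu=\eps|\delta x|+|\delta w|+|\delta h|$ we obtain
$$
\nu_\tau\le\big(3\max(-h,0)+C|w|+C\eps\big)\nu .
$$
By \eqref{eq:integrals}, $\nu\le N^{1+C\eps}\nu(0)$ along the whole passage. The variation of $\log a$ changes by $\int\delta h\,d\tau$, which costs a further factor $C\log N$. On $RQ$, the norm $\nu$ is bounded by a constant multiple of $|\delta v|+|\delta\log a|$. Projection onto $\Pi$ along the vector field costs a factor independent of $N$, because $|w|\ge v_1$ there. For large $N$ these factors are absorbed in $N^{\eps}$. The same estimate holds for $F^{-1}=R\circ F\circ R$.

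By Steps 2 and 4 we can take $\mu=N^{2+C\eps}$ in \eqref{eq:dim}, with $\#\mathcal A=N+1$. Letting $N\to\infty$ gives $d\ge2/(2+C\eps)$. The number $d$ does not depend on $\eps$ or $L$, so $d\ge1$.\qed

\subsection{Proof of Theorem~\ref{thm:steep}.}
Let $\ell\ge k>1$ on $[L,\infty)$. Consider a solution defined on $\mathbb R$ with $b=\sup|x|<\infty$. Note that $b>0$.

\textbf{Step 1:} \emph{$\rho\le\frac32U(b)$ at all times.}

Suppose that $\rho>\frac32U(b)$ at some time. By $R$ we may assume that $z\le0$ at this time. As long as $\rho>\frac32U(b)$ we have $\dot z=3U-2\rho-z^2<0$, and as long as $z\le0$ the function $\rho$ is nondecreasing. So both inequalities persist. Then $y^2\ge\frac12U(b)$ for all later times, and $x$ is unbounded. This is a contradiction.

\textbf{Step 2:} \emph{$b$ is bounded by a constant $b_0$ that depends only on $U$.}

We may assume that $b>L+2$. By Lemma~\ref{lem:monotone} and the symmetries, there is a turning point $x_m>b-1$ at which $z\le0$ and $U_m:=U(x_m)\ge U(b)/2$. Let $a_m$ be the value of $a$ there. We follow the solution while $x$ decreases to $L$, and put
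$$
\sigma=x_m-x,\qquad \hat p=a(|y|-z),\qquad \hat q=a(|y|+z).
$$
By \eqref{eq:pq},
$$
\frac{d\hat p}{dt}=2|y|\hat p+aU(\ell-1),\qquad \frac{d\hat q}{dt}=-2|y|\hat q+aU(\ell+1),\qquad \hat p\hat q=1-a^2U .
$$
Initially $\hat q\le0\le\hat p$ and $\hat p^2=a_m^2U_m-1$. Hence $\hat p\,e^{-2\sigma}$ increases. In particular $z\le|y|$, and so $a\le a_me^{\sigma}$. Put $c=(k+1)/(k-1)$. The function $\hat q-c\hat p$ is nonincreasing wherever $\hat q\ge0$, so $\hat q\le c\hat p$ throughout.

Suppose that $\hat p^2\le1/(2c)$ for $0\le\sigma\le1$. Then $a^2U\ge\frac12$ and $a|y|=(\hat p+\hat q)/2\le c\hat p$, so
$$
\frac{d(\hat p^2)}{d\sigma}\ge\frac{2\hat p\,a^2U(k-1)}{a|y|}\ge\frac{k-1}{c}.
$$
Thus in any case, at $\sigma=1$, we have $\hat p^2\ge c_0:=\min(\frac12,k-1)/c$. We also have $\hat p^2\ge a_m^2U_m-1$. Together these give $\hat p^2\ge c_1a_m^2U_m$ with $c_1=c_0/(1+c_0)$. For $1\le\sigma\le x_m-L$ it follows that
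$$
|y|-z=\hat p/a\ge\sqrt{c_1U_m}\;e^{\sigma-2}.
$$
By Step 1 the left-hand side is at most $2\sqrt\rho\le2\sqrt{3U_m}$. This bounds $x_m-L$, and hence $b$.

\textbf{Step 3:} Compactness.

Let $\mathcal E$ be the set of points with $K\ge0$ whose solutions are defined on $\mathbb R$ and satisfy $|x|\le b_0$ and $\rho\le\frac32U(b_0)$. It is compact and invariant, and it contains all the solutions under consideration.

Its only flat point is the origin. Indeed, a flat solution in $\mathcal E$ with $z<0$ would converge to the origin by LaSalle's principle, although $\rho$ is positive and nondecreasing along it. The case $z>0$ follows by $R$.

It remains to show that the origin is isolated in $\mathcal E$. Otherwise there are points of $\mathcal E\cap\mathcal D$ with $J\ge1/\rr\to\infty$. By Lemma~\ref{lem:dust}(a) their solutions reach $\Sigma$ with $J\to\infty$, that is, with $K\to0$. A limit of these points is a flat point of $\mathcal E\cap\Sigma$, a contradiction. Thus $\mathcal E\setminus\{0\}$ is a compact subset of $\{K>0\}$.\qed

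\section{Conclusions}

In the closed Friedmann model, every additional half-oscillation of the scalar field adds a branch to the return map, and each high branch covers all the other high branches. This gives a full shift on infinitely many symbols, uncountably many aperiodic nonsingular universes, and unbounded topological entropy. For the massive field the perpetually bouncing solutions have dimension at least one, which proves Page's conjecture that this dimension is positive. The mechanism works when the asymptotic steepness of the potential is below $1$ and fails when it is above $1$.

Our arguments do not give the smallest admissible value of $N_0$, and they do not decide the case of steepness exactly $1$. We also leave open whether an itinerary determines its solution, and whether the set of all perpetually bouncing solutions is totally disconnected and has measure zero.

\begin{thebibliography}{99}

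\bibitem{AHU} A.~Alho, J.~Hell, C.~Uggla, Global dynamics and asymptotics for monomial scalar field potentials and perfect fluids, Class. Quantum Grav. 32 (2015) 145005.

\bibitem{CS} N.~J. Cornish, E.~P.~S. Shellard, Chaos in quantum cosmology, Phys. Rev. Lett. 81 (1998) 3571--3574.

\bibitem{Go} I.~J. Good, The fractional dimensional theory of continued fractions, Proc. Cambridge Philos. Soc. 37 (1941) 199--228.

\bibitem{Ha} S.~W. Hawking, Quantum cosmology, in: B.~S. DeWitt, R.~Stora (Eds.), Relativity, Groups and Topology II, North-Holland, Amsterdam, 1984.

\bibitem{HP} S.~W. Hawking, R.~Penrose, The singularities of gravitational collapse and cosmology, Proc. Roy. Soc. London A 314 (1970) 529--548.

\bibitem{KKST} A.~Yu. Kamenshchik, I.~M. Khalatnikov, S.~V. Savchenko, A.~V. Toporensky, Topological entropy for some isotropic cosmological models, Phys. Rev. D 59 (1999) 123516.

\bibitem{KY} J.~Kennedy, J.~A. Yorke, Topological horseshoes, Trans. Amer. Math. Soc. 353 (2001) 2513--2530.

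\bibitem{MPSS} A.~J. Maciejewski, M.~Przybylska, T.~Stachowiak, M.~Szyd\l owski, Global integrability of cosmological scalar fields, J. Phys. A 41 (2008) 465101.

\bibitem{Mo} J.~Moser, Stable and Random Motions in Dynamical Systems, Princeton University Press, 1973.

\bibitem{Pa} D.~N. Page, A fractal set of perpetually bouncing universes?, Class. Quantum Grav. 1 (1984) 417--427.

\bibitem{PZ} D.~Papini, F.~Zanolin, Fixed points, periodic points, and coin-tossing sequences for mappings defined on two-dimensional cells, Fixed Point Theory Appl. 2004 (2004) 113--134.

\bibitem{PF} L.~Parker, S.~A. Fulling, Quantized matter fields and the avoidance of singularities in general relativity, Phys. Rev. D 7 (1973) 2357--2374.

\bibitem{Re} A.~D. Rendall, Late-time oscillatory behaviour for self-gravitating scalar fields, Class. Quantum Grav. 24 (2007) 667--677.

\bibitem{St} A.~A. Starobinskii, On a nonsingular isotropic cosmological model, Sov. Astron. Lett. 4 (1978) 82--84.

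\bibitem{To} A.~V. Toporensky, Regular and chaotic regimes in scalar field cosmology, SIGMA 2 (2006) 037.

\bibitem{WSB} D.~Wilczak, S.~Serrano, R.~Barrio, A mechanism for growth of topological entropy and global changes of the shape of chaotic attractors, arXiv:2504.04887 (2025).

\bibitem{Z} P.~Zgliczy\'nski, Computer assisted proof of chaos in the R\"ossler equations and in the H\'enon map, Nonlinearity 10 (1997) 243--252.

\bibitem{ZG} P.~Zgliczy\'nski, M.~Gidea, Covering relations for multidimensional dynamical systems, J. Differential Equations 202 (2004) 32--58.

\end{thebibliography}

\end{document}
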